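\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S^2}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\inte}{int}

\title{H\"older parametrizations of metric spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which metric $2$-spheres are the image of the round sphere under a H\"older homeomorphism: they are exactly those that can be filled by a H\"older curve. No doubling, area or quantitative contractibility condition is assumed. More precisely, if the curve has exponent $\theta$, we construct one homeomorphism that is H\"older with every exponent below $\theta$, and we show that this threshold is optimal. As an application, a geodesic sphere has a H\"older parametrization if and only if its upper box dimension is finite.
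\end{abstract}

\maketitle

\section{Introduction}

Deciding when a metric space can be parametrized by a Euclidean model with controlled distortion is a classical problem. For curves, the Hahn--Mazurkiewicz theorem describes the continuous images of an interval, and its H\"older versions have been studied in \cite{Remes,BNV,BMNS}. For surfaces, the best known results require strong geometric hypotheses. Reifenberg's theorem \cite{Reif} gives bi-H\"older charts for sets that are nearly flat at all scales. Bonk and Kleiner \cite{BK} proved that an Ahlfors $2$-regular, linearly locally contractible sphere has a quasisymmetric, and hence H\"older, parametrization. A uniformization theory for surfaces of finite area has grown from there; see \cite{Raj} and the survey \cite{Nta}. In higher dimensions, Semmes \cite{Sem} showed that even very regular manifolds can lack good parametrizations.

Less is known for fractal targets. Badger and Vellis \cite{BV} give conditions for a set to lie in a H\"older surface. Lytchak, Wenger and Young \cite{LWY,WY} fill curves by H\"older discs, and Badger and Palmer \cite{BP} obtain sharp space-filling surfaces, but the maps in these last constructions are far from injective. To our knowledge, no necessary and sufficient condition has been available for the existence of a H\"older \emph{homeomorphism} onto a metric sphere.

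In this work we give such a condition. A \emph{metric sphere} is a metric space homeomorphic to the round sphere $\Sp$. A metric space is a \emph{$\theta$-H\"older curve} if it is the image of $[0,1]$ under a $\theta$-H\"older map. The round sphere is a $\frac12$-H\"older curve, so a metric sphere with a H\"older parametrization must be a H\"older curve. Our main result says that this one-dimensional condition is the only obstruction.

\begin{theorem}\label{thm:main}
Let $X$ be a metric sphere which is a $\theta$-H\"older curve. Then there is a homeomorphism $f\colon\Sp\to X$ that is $\alpha$-H\"older for every $\alpha<\theta$.
\end{theorem}

The curve in the hypothesis may cross itself in an arbitrary way. Combining the theorem with the controlled Hahn--Mazurkiewicz theorem of \cite{BMNS}, we get an intrinsic criterion.

\begin{corollary}\label{cor:char}
For a metric sphere $X$, the following are equivalent:
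\begin{enumerate}
\item there is a H\"older homeomorphism $\Sp\to X$;
\item $X$ is a H\"older curve;
\item there are $C,D>0$ such that, for every $r\in(0,1)$, the space $X$ is covered by at most $Cr^{-D}$ connected sets of diameter at most $r$.
\end{enumerate}
If $X$ is geodesic, these conditions hold if and only if its upper box dimension $Q$ is finite, and then every exponent below $1/Q$ occurs in \textup{(1)}.
\end{corollary}

Our second result concerns the exponents. Let $c(X)$ be the supremum of the H\"older exponents of surjections $[0,1]\to X$, and let $h(X)$ be the supremum of the H\"older exponents of homeomorphisms $\Sp\to X$. An empty supremum is taken to be zero. Since $X$ has Hausdorff dimension at least two, $c(X)\le\frac12$.

\begin{theorem}\label{thm:sharp}
Every metric sphere satisfies
\[
c(X)\le h(X)\le 2c(X).
\]
For every $\theta\in(0,\frac12]$, each of the two equalities is attained by a metric sphere with $c(X)=\theta$.
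\end{theorem}

We make no claim about the endpoint $\alpha=\theta$ in Theorem~\ref{thm:main}, nor about the modulus of continuity of $f^{-1}$.

The homeomorphism is obtained by repeatedly subdividing a filling problem into smaller ones, a scheme that we take from \cite{LWY,WY}. There, most of the disc is collapsed onto graphs. To avoid any collapsing we use two ingredients.
\begin{itemize}
\item An arc in the boundary of a Jordan domain can be pushed into the interior, keeping its endpoints, while its $1/\theta$-variation grows by at most a constant factor. The new arc is assembled from excursions of the given curve.
\item A Jordan domain can be cut into small faces, and their number is controlled by its boundary and by the time that the curve spends inside it. After thickening the edges and vertices, this decomposition can be copied in a square so that the linear size of each cell is at least proportional to the time spent in it. Here we use a weighted version of the rectangular drawings of planar graphs from \cite{RT,TT}.
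\end{itemize}

Section~\ref{s:prel} fixes the notation. The first ingredient is proved in Section~\ref{s:push}, and the second occupies Sections~\ref{s:cut} and~\ref{s:real}. In Section~\ref{s:proofs} we iterate the construction and prove the results stated above. Two elementary lemmas on paths are left to the Appendix.

\section{Preliminaries}\label{s:prel}

We fix $\theta\in(0,\frac12]$ and put $p=1/\theta$. The notation $A\lesssim B$ means that $A\le CB$ for a constant $C$ depending only on $\theta$. The word ``bounded'' is used in the same sense.

\subsection{Paths of finite variation}

The \emph{variation} of a path $\zeta$ in a metric space is
\[
V(\zeta)=\sup_{s_0<\dots<s_n}\ \sum_{i=1}^n d\bigl(\zeta(s_{i-1}),\zeta(s_i)\bigr)^p .
\]
The same formula defines the variation of a sequence of points. An \emph{arc} is an injective path. We use the following standard facts; see \cite[Chapter 5]{FV} for the first two.
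\begin{itemize}
\item Under concatenation, $V$ is superadditive and $V^\theta$ is subadditive.
\item If $0<V(\zeta)<\infty$, the function $s\mapsto V(\zeta|_{[0,s]})/V(\zeta)$ is continuous. Taking it as a new parameter gives the \emph{natural parametrization} of $\zeta$ on $[0,1]$. This is not constant on any interval, it is injective if $\zeta$ is, and it satisfies
\[
d\bigl(\zeta(s),\zeta(s')\bigr)^p\le V(\zeta)\,|s-s'| .
\]
In particular, an arc $\zeta$ can be divided into $k$ arcs of variation at most $V(\zeta)/k$.
\item Erasing the loops of a path with distinct endpoints gives an arc with the same endpoints. It visits a subset of the points of the path, in the same order, so its variation is not larger.
\end{itemize}
For concatenations of many paths we need the next inequality, which is proved in Appendix~\ref{a:glue}.

\begin{lemma}\label{lem:glue}
Let $\zeta$ be the concatenation of paths $\zeta_j$, indexed by an interval of $\Z$; at an infinite end we assume that $\zeta$ has a limit. Suppose that $V(\zeta_j)\le v_j$ and that $\zeta_j$ stays within distance $v_j^\theta$ of a point $z_j$. Then
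\[
V(\zeta)\le 3^p\Bigl(\sum_j v_j+V\bigl((z_j)_j\bigr)\Bigr).
\]
\end{lemma}

\subsection{Jordan domains and excursions}

Until the end of the proof of Theorem~\ref{thm:main}, $X$ is a metric sphere which is a $\theta$-H\"older curve. Take the natural parametrization of this curve, run it back and forth, and multiply the metric by a constant. We obtain a surjection $\Gamma\colon\R/\Z\to X$ which is not constant on any interval and satisfies
\[
d\bigl(\Gamma(s),\Gamma(s')\bigr)^p\le|s-s'| .
\]
Let $\mu$ be the image of Lebesgue measure under $\Gamma$. It may have atoms.

A \emph{Jordan domain} $P\subset X$ is an embedded closed disc. A \emph{crosscut} of $P$ is an arc with its endpoints on $\partial P$ and all its other points in $\inte P$. We use freely the Schoenflies theorem and the tameness of finite graphs in the sphere \cite{Moise}. In particular, a crosscut divides $P$ into two Jordan domains, and two crosscuts whose endpoints alternate on $\partial P$ meet in $\inte P$. We also use Sperner's lemma in the following form: if three closed sets cover a triangle, and the $i$-th one contains the $i$-th side, then they have a common point.

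\begin{defi}
An \emph{excursion} in $P$ is the restriction of $\Gamma$ to the closure of a component of $\Gamma^{-1}(\inte P)$. Its \emph{duration} is the length of that component. The \emph{mass} $m(P)=\mu(\inte P)$ is the sum of the durations, and $\depth(P)$ is the largest duration.
\end{defi}

The excursions cover $\inte P$. An excursion of duration $t$ meets $\partial P$ exactly at its endpoints, has variation at most $t$, and has diameter at most $t^\theta$. Hence
\begin{equation}\label{eq:diam}
\diam P\le\diam\partial P+2\depth(P)^\theta .
\end{equation}
Mass and depth are monotone under inclusion, and $\depth(P)\le m(P)$. Since $\Gamma$ is not constant on any interval, $\depth(P)$ tends to zero with $\diam P$.

For each $r>0$, only finitely many excursions in $P$ have diameter at least $r$. This has three consequences.
\begin{enumerate}
\item[(E1)] A compact subset of $\inte P$ meets finitely many excursions.
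\item[(E2)] If $U$ is a neighborhood of $y\in\partial P$, then every excursion that passes close enough to $y$ has an endpoint in $U$.
\item[(E3)] If $A\subset\partial P$ is closed, so is the union of $A$ with all the excursions that have an endpoint in $A$.
\end{enumerate}

\section{Pushing arcs off the boundary}\label{s:push}

Every cut that we make will be produced by the following proposition. Nothing is assumed about the part of $\partial P$ outside $\sigma$.

\begin{prop}\label{prop:push}
Let $P$ be a Jordan domain, $\sigma\subset\partial P$ an arc of finite variation, and $\eta>0$. There is a crosscut $\sigma'$ of $P$ with the same endpoints as $\sigma$ such that $V(\sigma')\lesssim V(\sigma)$ and the Jordan domain in $P$ bounded by $\sigma\cup\sigma'$ has mass at most $\eta$.
\end{prop}

We say that $\sigma'$ is obtained by \emph{pushing off} $\sigma$.

\begin{proof}
In a Schoenflies chart, choose a decreasing sequence of domains cut off along $\sigma$ by crosscuts with the same endpoints, such that their interiors have empty intersection. Their masses tend to zero. Replacing $P$ by one of them, we may assume that
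\begin{equation}\label{eq:smallmass}
m(P)\le\min\{\eta,V(\sigma)\}.
\end{equation}
It is now enough to find a crosscut with the required endpoints and variation. We parametrize $\sigma$ by $[0,1]$.

\medskip
\textbf{Step 1: A crosscut around each point.}
Fix $s\in(0,1)$ and put $e=\frac12\min\{s,1-s\}$. Call a point \emph{left} if it lies in $\sigma((s-e,s))$, and \emph{right} if it lies in $\sigma((s,s+e))$.

By (E2), there is a neighborhood $U$ of $\sigma(s)$ such that every excursion meeting $U$ has an endpoint which is left, right, or equal to $\sigma(s)$. Choose a path $\omega$ in $U\cap\inte P$ that starts very near a left point and ends very near a right point. By (E2) again, we may assume that the excursions through its initial point have a left endpoint, and those through its terminal point have a right endpoint.

The excursions meeting $\omega$ form a finite closed cover of $\omega$, by (E1). Among them there is therefore a chain $E_0,\dots,E_n$ in which consecutive members meet in $\inte P$, the first has a left endpoint $\sigma(l)$, and the last has a right endpoint $\sigma(r)$. Take such a chain with $n\ge0$ minimal. Its members are distinct. For $0<j<n$, the excursion $E_j$ has no left or right endpoint, so $\sigma(s)$ is one of its endpoints.

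Following a subpath of each $E_j$ in turn, we join $\sigma(l)$ to $\sigma(r)$ through $\inte P$. Apply Lemma~\ref{lem:glue}, taking for $v_j$ the duration of $E_j$ and for $z_j$ the endpoint just specified. The points $z_j$ lie on $\sigma([l,r])$ in weakly increasing order. After erasing loops we get a crosscut $\kappa$ from $\sigma(l)$ to $\sigma(r)$, where $s-e<l<s<r<s+e$, such that
\begin{equation}\label{eq:local}
V(\kappa)\le 3^p\bigl(T[l,r]+V(\sigma|_{[l,r]})\bigr).
\end{equation}
Here $T[l,r]$ is the total duration of the excursions with an endpoint in $\sigma([l,r])$.

\medskip
\textbf{Step 2: Joining the crosscuts.}
The intervals $(l,r)$ of Step 1 cover $(0,1)$. By the choice of $e$ they have a locally finite subcover, and we pass to a minimal one. It can be listed as $(l_j,r_j)$, $j\in\Z$, with
\[
l_j<l_{j+1}<r_j\le l_{j+2}<r_{j+1}.
\]
Let $\kappa_j$ be the corresponding crosscuts. A point belongs to at most three of the closed intervals $[l_j,r_j]$, and the open intervals with indices of equal parity are disjoint. By \eqref{eq:local} and \eqref{eq:smallmass},
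\begin{equation}\label{eq:sum}
\sum_j V(\kappa_j)\le 3^p\bigl(6m(P)+2V(\sigma)\bigr)\lesssim V(\sigma).
\end{equation}

The endpoints of $\kappa_j$ and $\kappa_{j+1}$ alternate, so these crosscuts meet at some $x_j\in\inte P$. Let $\zeta_j$ be the part of $\kappa_j$ from $x_{j-1}$ to $x_j$. It lies in $\inte P$, within distance $V(\kappa_j)^\theta$ of $\sigma(l_j)$. By \eqref{eq:sum}, the concatenation of the $\zeta_j$ converges to $\sigma(0)$ and $\sigma(1)$ at its two ends. Lemma~\ref{lem:glue}, with $z_j=\sigma(l_j)$, shows that its variation is $\lesssim V(\sigma)$. Erasing loops gives $\sigma'$.
\end{proof}

\section{Cutting a Jordan domain into small faces}\label{s:cut}

A \emph{$t$-polygon} is a Jordan domain whose boundary is divided by at least three \emph{vertices} into \emph{edges} of variation at most $t$. To \emph{cut} a $t$-polygon means to divide it in two along a crosscut that joins two of its vertices and is itself divided into at least two edges of variation at most $t$. Successive cuts decompose a $t$-polygon into $t$-polygons, which we call \emph{faces}. An existing edge is never subdivided.

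\subsection{Faces of small depth}

\begin{prop}\label{prop:cut}
Let $P$ be a $t$-polygon with $n$ edges. By finitely many cuts, $P$ can be decomposed into $\lesssim n+m(P)/t$ faces, each with depth at most $t$ and a bounded number of edges.
\end{prop}

\begin{proof}
All the crosscuts used below have variation $\lesssim t$. We can thus fix an integer $k\ge2$, depending only on $\theta$, and divide each of them into exactly $k$ edges.

\medskip
\textbf{Step 1: Reducing the depth.}
Suppose that a face $F$ has an excursion $\Gamma|_{[s,s']}$ with $s'-s>t$. Put $a=\Gamma(s)\in\partial F$ and $x=\Gamma(s+t)\in\inte F$. Erasing loops in $\Gamma|_{[s,s+t]}$ gives an arc $\zeta$ from $a$ to $x$ of variation at most $t$, which meets $\partial F$ only at $a$.

Let $u$ and $v$ be the first vertices met when leaving $a$ along $\partial F$ in the two directions. Prolong $\zeta$ to a crosscut ending outside the boundary arc $uav$; the prolongation is an arbitrary topological arc. This crosscut divides $F$ into domains $F_u\ni u$ and $F_v\ni v$. In $F_u$, push off the arc that goes from $u$ to $a$ and then along $\zeta$ to $x$. Do the same with $v$ in $F_v$. The two new arcs form a crosscut of $F$ from $u$ to $v$ that passes through $x$ and has variation $\lesssim t$. We cut $F$ along it.

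Both $\Gamma(s)$ and $\Gamma(s+t)$ now lie on edges. Consequently, the time interval of any later excursion of duration greater than $t$ is disjoint from $(s,s+t)$. The intervals $(s,s+t)$ used in successive cuts are thus disjoint subsets of $\Gamma^{-1}(\inte P)$. After at most $m(P)/t$ cuts, all faces have depth at most $t$. At that point their numbers of edges add up to at most $n+2k\,m(P)/t$.

\medskip
\textbf{Step 2: Reducing the number of edges.}
Let $F$ be a face with $N>12(k+2)$ edges. Identify $\partial F$ with $\R/N\Z$ so that the vertices are the integers, and divide it into three closed arcs $A_1,A_2,A_3$ of length $N/3$. Let $Z_i$ be the union of $A_i$ and the excursions in $F$ with an endpoint in $A_i$. These sets cover $F$ and are closed by (E3), so they have a common point $x$.

If $x\in\inte F$, it lies on excursions with endpoints $a_i\in A_i$ for $i=1,2,3$. Two of these points are at distance at least $N/6$ in $\R/N\Z$. If $x\in\partial F$, some $A_i$ is at distance at least $N/6$ from $x$, and an excursion joins $x$ to $A_i$. In both cases, erasing loops gives a crosscut of variation at most $2^pt$ whose endpoints are at distance at least $N/6$ in $\R/N\Z$.

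Choose one of the two domains into which this crosscut divides $F$. Prolong the crosscut along the boundary of that domain to the nearest vertex at each end, push off the resulting arc, and cut $F$ along the new crosscut. Each of the two new faces contains at least $N/6-2>2k$ of the old edges. Their numbers of edges $N'$ and $N''$ satisfy
\[
(N'-2k)+(N''-2k)=N-2k,
\]
and both summands are positive integers. Repeating the operation therefore decomposes $F$ into at most $N$ faces with at most $12(k+2)$ edges each. Depth does not increase, so the proposition follows from the count in Step 1.
\end{proof}

\subsection{Sweeping a decomposition}

To draw a decomposition in the plane, we order its vertices and faces. This is the usual bipolar orientation of a planar graph, as in \cite{RT}.

\begin{lemma}\label{lem:sweep}
Consider a decomposition of a polygon $P$ by successive cuts. There are a total order on its vertices, a numbering $F_1,\dots,F_N$ of its faces, and increasing edge paths $\pi_0,\dots,\pi_N$ from the first vertex to the last, such that:
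\begin{itemize}
\item $\pi_0$ and $\pi_N$ are complementary arcs of $\partial P$;
\item $\pi_j$ is obtained from $\pi_{j-1}$ by replacing an arc of $\partial F_j$ with the complementary arc;
\item each vertex and each edge belongs to $\pi_j$ for a nonempty interval of indices $j$.
\end{itemize}
\end{lemma}

\begin{proof}
Before any cut, choose two vertices $a,b$ and let $\pi_0,\pi_1$ be the boundary arcs from $a$ to $b$. Order the vertices so that both arcs are increasing.

Suppose that $F_j$ is cut along a crosscut from $u$ to $v$, where $u<v$. Insert the new vertices just after $u$, in their order along the crosscut. Between $\pi_{j-1}$ and $\pi_j$ insert the following path: go to $u$ along one of these two paths, follow the crosscut, and continue from $v$ along one of the two paths. If $u$ and $v$ lie on a common path, use that path both times. The inserted path is increasing, and it differs from each of its two neighbors by one of the two new faces. It contains everything common to its neighbors, and its old vertices and edges each belong to at least one of them. The three properties are thus preserved.
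\end{proof}

\section{Copying the decomposition in a square}\label{s:real}

We now describe one step of the iteration. Put $R=[-2,2]^2$ and $R'=[-1,1]^2$.

\begin{defi}
A \emph{piece} is a Jordan domain $P$ together with a homeomorphism $\gamma\colon\partial R\to\partial P$ such that
\[
\|\gamma\|=\sup_{x\ne y}\frac{d(\gamma(x),\gamma(y))^p}{|x-y|}<\infty .
\]
Its \emph{scale} is $\max\{\|\gamma\|,\depth(P)\}$, and its \emph{mass} is $m(P)$.
\end{defi}

By \eqref{eq:diam}, a piece of scale $\tau$ satisfies
\begin{equation}\label{eq:piece}
\diam P\le 8\tau^\theta .
\end{equation}

\begin{prop}\label{prop:step}
There is an integer $K\ge2$, depending only on $\theta$, with the following property. Let $(P,\gamma)$ be a piece of scale $\tau$ and mass $m$, and let $\lambda\ge3$ be an integer. Then there are a homeomorphism $g\colon R\to P$ extending $\gamma$ and finitely many bi-Lipschitz embeddings $\varphi_i\colon R\to R$, whose images, called tiles, cover $R$ and have disjoint interiors. Each pair $\bigl(g\varphi_i(R),\,g\varphi_i|_{\partial R}\bigr)$ is a piece, of scale $\tau_i$ and mass $m_i$, and:
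\begin{enumerate}
\item[(a)] $\Lip(\varphi_i)\le\frac12$ and $\tau_i\le K\tau/\lambda$;
\item[(b)] $\Lip(\varphi_i^{-1})\,(\tau_i+m_i)\le K(\tau+m)$;
\item[(c)] a segment in $R$ of length at most $\dfrac{\tau}{\lambda(\tau+m)}$ meets at most $K$ tiles.
\end{enumerate}
\end{prop}

\begin{proof}
Write $t=\tau/\lambda$ and $W=\tau+m$. No implicit constant below depends on $\lambda$.

\medskip
\textbf{Step 1: A graph in $P$.}
Divide $\partial R$ into $\lambda$ consecutive arcs $A_1,\dots,A_\lambda$ of equal length. Each $\gamma(A_i)$ has variation at most $16t$. Push these arcs off one after another, removing \emph{bigons} of mass at most $t$. What remains is a $C_0t$-polygon $P'$ with $\lambda$ edges, where $C_0\lesssim1$.

Apply Proposition~\ref{prop:cut} and Lemma~\ref{lem:sweep} to $P'$. The resulting faces $F_1,\dots,F_N$ have depth $\lesssim t$ and boundedly many edges. The total number of faces, edges and vertices is $\lesssim\lambda+m/t=W/t$. Give each face $F$ and each vertex $v$ the weight
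\[
w(F)=t+m(F),\qquad w(v)=t+\mu(\{v\}\cap\inte P).
\]
The sum of all these weights is $\lesssim W$.

\medskip
\textbf{Step 2: Euclidean cells.}
Divide the horizontal side of $R'$ into closed intervals $J_v$, one for each vertex and in the order of the vertices, separated by gaps. For $u<v$, let $J_{uv}$ be the closed interval between $J_u$ and $J_v$. Divide the vertical side into consecutive closed intervals
\[
U_0,\ T_1,\ U_1,\ \dots,\ T_N,\ U_N,
\]
and let $U_{ij}$ be the smallest interval containing $U_i$ and $U_j$. We assign
\begin{itemize}
\item to the face $F_j$, with first vertex $u$ and last vertex $v$, the rectangle $J_{uv}\times T_j$;
\item to an edge from $u$ to $v$ that lies exactly on $\pi_i,\dots,\pi_j$, the rectangle $J_{uv}\times U_{ij}$;
\item to a vertex $v$ that lies exactly on $\pi_i,\dots,\pi_j$, the rectangle $J_v\times U_{ij}$.
\end{itemize}
These rectangles tile $R'$. Indeed, the row at height $U_j$ is filled by the vertices and edges of $\pi_j$. The row at height $T_j$ is filled by $F_j$ and by the vertices and edges common to $\pi_{j-1}$ and $\pi_j$.

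The lengths are chosen as follows. Horizontally, both $J_v$ and the gap after it have length proportional to $w(v)+\sum_{F\ni v}w(F)$. Vertically, $T_j$ has length proportional to $w(F_j)$, and $U_j$ has length proportional to $t$ plus the weights of the vertices that first appear in $\pi_j$. In each direction these numbers add up to $\lesssim W$, because faces have boundedly many vertices. Both factors of proportionality are therefore $\gtrsim1/W$.

Next, identify $R\setminus\inte R'$ with the cylinder $\partial R'\times[1,2]=(\R/8\Z)\times[1,2]$ by the bi-Lipschitz map $(z,s)\mapsto sz$. The rectangle of the $i$-th boundary edge of $P'$ has a side $B_i$ on $\partial R'$. Reflecting the tiling of $R'$ if necessary, we may assume that the $B_i$ and the $A_i$ have the same cyclic order. Lift both families to increasing periodic sequences of intervals in $\R$, with the lifts of $A_1$ and $B_1$ starting at distance at most $8$. Join $B_i$ to $A_i$ by a straight trapezoid in $\R\times[1,2]$. Consecutive trapezoids are separated by a triangle, with its apex on $\partial R$ and its base on the rectangle of a boundary vertex.

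The trapezoids and triangles have bases of length $\gtrsim t/W$, and their slanted sides have bounded horizontal displacement. Their horizontal cross-sections have length at most $6$, so each of them projects to the cylinder with bounded distortion. We call the rectangles, trapezoids and triangles the \emph{Euclidean cells}. Those not associated with a face or a vertex are given weight $t$.

All rows and columns of $R'$, and all cross-sections of the trapezoids, have width $\gtrsim t/W$. Hence
\begin{equation}\label{eq:few}
\text{a segment of length at most $t/W$ meets boundedly many Euclidean cells.}
\end{equation}

\medskip
\textbf{Step 3: The corresponding cells in $P$.}
The Euclidean cells are now fixed. Let $\varepsilon\in(0,t)$ be small. Divide every edge into a \emph{middle part} and two \emph{stubs}, one at each end, with the stubs of variation at most $\varepsilon$. We use Proposition~\ref{prop:push} in three ways.
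\begin{enumerate}
\item At each vertex of each face, push off the union of the two stubs, removing a corner of mass at most $\varepsilon$. The corners at a vertex $v$ together form a Jordan domain, the cell of $v$.
\item For each edge, choose one adjacent face, with its corners removed. Prolong the middle part of the edge a short way along the two neighboring crosscuts from (1), and push off this arc. We remove a quadrilateral of mass at most $t$, the cell of the edge. What finally remains of a face is the cell of that face.
\item For each vertex on $\partial P'$, push off the union of its two boundary stubs inside its cell. This removes from that cell a triangle of mass at most $\varepsilon$.
\end{enumerate}
Match the cells of faces, edges and vertices with their rectangles, the bigons with the trapezoids, and the triangles from (3) with the Euclidean triangles. The four sides of a bigon are $\gamma(A_i)$, a stub, a middle part and another stub.

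The two decompositions are glued in the same way. In both, the cell of an edge has two opposite sides on the cells of its vertices, and its other two sides lie on the cells of the adjacent faces, or on a face cell and a trapezoid or bigon. The sides of a face cell lie alternately on edge cells and vertex cells, in the cyclic order of the face. The boundary of a vertex cell consists of the sides assigned in this way to that vertex, together with the base of a triangle if the vertex is on $\partial P'$.

Define $g$ to be $\gamma$ on $\partial R$. On every side shared by two Euclidean cells, let $g$ be the natural parametrization of the corresponding arc in $P$, as a function of normalized length along the side. For slanted sides, length is measured in the cylinder. Extend $g$ over each cell by the Schoenflies theorem. The images of all these sides have variation $\lesssim t$, and those bounding a vertex cell or a triangle have variation $\lesssim\varepsilon$.

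\medskip
\textbf{Step 4: Charts.}
We claim that, for small $\varepsilon$, every Euclidean cell of weight $w$ has a chart $\varphi$, defined on $R$, such that
\begin{equation}\label{eq:charts}
\Lip(\varphi)\lesssim1,\qquad \Lip(\varphi^{-1})\lesssim W/w,
\end{equation}
and the associated piece has scale $\lesssim t$ and mass at most $w$.

For the rectangle of a face $F$, mark on its horizontal side those endpoints of the intervals $J_v$, $v\in F$, that lie on it. There are boundedly many marks, and consecutive ones are at distance $\gtrsim w(F)/W$. Take for $\varphi$ the product of a vertical affine map and a horizontal piecewise affine map that sends equally spaced points to the marks. Then \eqref{eq:charts} holds. The boundary of $R$ is divided into boundedly many segments of length $\gtrsim1$, each mapped affinely into a single side of the decomposition. Thus $\|g\varphi|_{\partial R}\|\lesssim t$. The mass and depth of the cell are at most those of $F$.

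For an edge rectangle we use an affine chart. For a trapezoid we use the bilinear chart in the coordinates of the cylinder. For a triangle we use an affine chart in these coordinates, composed with a fixed piecewise affine homeomorphism from $R$ onto a standard triangle. By Step 2, \eqref{eq:charts} holds with $w=t$. These cells have at most four sides, so again $\|g\varphi|_{\partial R}\|\lesssim t$; on the side $A_i$ this follows from $\|\gamma\|\le\tau$ and the length $16/\lambda$ of $A_i$. Their mass, and hence their depth, is at most $t$.

The rectangle of a vertex $v$ has width and height $\gtrsim w(v)/W$, so an affine chart satisfies \eqref{eq:charts}. Neither this chart nor the division of its boundary into sides depends on $\varepsilon$. Hence $\|g\varphi|_{\partial R}\|\to0$ as $\varepsilon\to0$. By \eqref{eq:diam}, applied to the corners, the cell shrinks to the point $v$. Its depth therefore tends to zero, and its mass is eventually at most $w(v)$. This proves the claim.

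\medskip
\textbf{Step 5: Making the tiles small.}
Fix an integer $M\lesssim1$ such that all the above charts satisfy $\Lip(\varphi)\le M/2$. We divide each of their domains into $M^2$ equal squares, and redefine $g$ in the interior of the cell. Insert the vertical lines of the grid one at a time, and then the horizontal segments between consecutive lines. Each is a crosscut of a rectangle on whose boundary the map is already defined. We realize it in $X$ by pushing off one of the two boundary arcs with the same endpoints, and give it the natural parametrization. Finally we extend over the small squares by the Schoenflies theorem.

There are boundedly many such cuts in each cell. Scales therefore grow by at most a bounded factor, and masses do not grow. The restrictions of the charts to the small squares, rescaled to $R$, are the maps $\varphi_i$. Properties (a) and (b) follow from Step 4, and (c) follows from \eqref{eq:few}.
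\end{proof}

\section{H\"older homeomorphisms and their exponents}\label{s:proofs}

\subsection{Filling a piece}

We first prove a version of Theorem~\ref{thm:main} with prescribed boundary values.

\begin{theorem}\label{thm:disc}
For every piece $(P,\gamma)$, the map $\gamma$ extends to a homeomorphism $R\to P$ that is $\alpha$-H\"older for every $\alpha<\theta$.
\end{theorem}

\begin{proof}
The given piece is generation zero. Generation $n+1$ is obtained by applying Proposition~\ref{prop:step}, with $\lambda_n=2K+n$, to every piece of generation $n$.

\medskip
\textbf{Step 1: The limit is a homeomorphism.}
Composing the charts gives nested tilings of $R$, and the pieces give nested decompositions of $P$. The maps $g$ associated with the pieces of generation $n$ fit together to a homeomorphism $f_n\colon R\to P$. For all $n'\ge n$, the maps $f_{n'}$ send a given tile of generation $n$ onto the same piece, and they agree on its boundary. By (a) and \eqref{eq:piece}, the diameters of both tiles and pieces tend uniformly to zero. Hence $f_n$ and $f_n^{-1}$ converge uniformly, and the limits are mutually inverse homeomorphisms. In the same way, every piece that occurs in the construction has its own limit map, defined on $R$.

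\medskip
\textbf{Step 2: The H\"older estimate.}
Fix $0<\alpha<\theta$. For a piece of scale $\tau$ and mass $m$, put
\[
\Phi=\tau^{\theta-\alpha}(\tau+m)^\alpha .
\]
If the piece is of generation $n$, then (a) and (b) give, for each of its children,
\begin{equation}\label{eq:gain}
\Lip(\varphi_i^{-1})^\alpha\,\Phi_i\le K\lambda_n^{\alpha-\theta}\,\Phi .
\end{equation}
Choose $n_0$ such that $2K^2\lambda_{n_0}^{\alpha-\theta}\le1$. We claim that the limit map $f$ of any piece of generation $n\ge n_0$ satisfies
\begin{equation}\label{eq:holder}
d(f(x),f(y))\le 8\lambda_n\Phi\,|x-y|^\alpha .
\end{equation}

Let $\Sigma_0=\partial R$, and let $\Sigma_j$ be the union of the boundaries of the tiles obtained from the piece after $j$ subdivisions. These sets increase and their union is dense. It thus suffices to prove \eqref{eq:holder} for $x,y\in\Sigma_j$. We argue by induction on $j$, for all pieces of generation at least $n_0$ at once.

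For $j=0$, we have $d(f(x),f(y))\le\tau^\theta|x-y|^\theta$. This gives \eqref{eq:holder}, since $\tau^\theta\le\Phi$ and $\diam R\le6$.

Let $j\ge1$ and put $\rho=\tau/(\lambda_n(\tau+m))$. If $|x-y|>\rho$, then by \eqref{eq:piece}
\[
d(f(x),f(y))\le 8\tau^\theta\rho^{-\alpha}|x-y|^\alpha=8\lambda_n^\alpha\Phi\,|x-y|^\alpha .
\]
If $|x-y|\le\rho$, the segment from $x$ to $y$ meets at most $K$ tiles, by (c). Taking successive last exits from tiles, we find points $x=x_0,\dots,x_l=y$ on this segment, with $l\le K$, such that consecutive points lie in a common tile and the intermediate points lie on boundaries of tiles. In the chart of that tile, two consecutive points belong to the set $\Sigma_{j-1}$ of the corresponding child. The induction hypothesis and \eqref{eq:gain} now give
\[
d(f(x),f(y))\le K\cdot8\lambda_{n+1}\cdot K\lambda_n^{\alpha-\theta}\,\Phi\,|x-y|^\alpha\le 8\lambda_n\Phi\,|x-y|^\alpha ,
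\]
because $\lambda_{n+1}\le2\lambda_n$. This proves \eqref{eq:holder}.

The limit map of the original piece is therefore $\alpha$-H\"older on each of the finitely many tiles of generation $n_0$. Dividing segments by last exits once more, we see that it is $\alpha$-H\"older on $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Erase the loops of a subpath of $\Gamma$ with distinct endpoints. The resulting arc has finite variation and, like every arc in the sphere, lies in the boundary of a Jordan domain. Together with a push-off, it forms a Jordan curve. The natural parametrizations of the two arcs give a homeomorphism $\gamma$ from $\partial R$ onto this curve with $\|\gamma\|<\infty$. Apply Theorem~\ref{thm:disc} to the two Jordan domains that it bounds. The two extensions define a homeomorphism from the double of $R$ onto $X$, which is $\alpha$-H\"older for every $\alpha<\theta$. The double of $R$ is bi-Lipschitz equivalent to $\Sp$.
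\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:char}]
Composing with a $\frac12$-H\"older curve that fills $\Sp$ shows that (1) implies (2), and Theorem~\ref{thm:main} gives the converse. Dividing $[0,1]$ into equal intervals shows that (2) implies (3). Conversely, it is proved in \cite{BMNS} that a locally connected metric continuum satisfying (3) is a H\"older curve. Condition (3) forces the upper box dimension to be finite. The remaining assertions about geodesic spheres follow from Lemma~\ref{lem:tour} and Theorem~\ref{thm:main}.
\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The inequality $c(X)\le h(X)$ follows from Theorem~\ref{thm:main}. Composition with a $\frac12$-H\"older curve filling $\Sp$ gives $h(X)\le2c(X)$. Replacing a metric $d$ by $d^{2\theta}$ multiplies both $c$ and $h$ by $2\theta$, so it is enough to find examples with $c=\frac12$. The round sphere has $c=\frac12$ and $h=1$.

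For the other equality, put $a_n=1/(\sqrt n\,\log(n+1))$ for $n\ge1$. Then $\sum a_n^2<\infty$, while $\sum a_n^q=\infty$ for $0<q<2$. Fix $o\in\Sp$ and define a continuous function $u\colon\Sp\to\R$ of $r=|x-o|$ as follows. On each interval $2^{-n-1}\le r\le2^{-n}$, it is the tent function that vanishes at the ends and equals $a_n$ at the midpoint. Elsewhere it vanishes. Let $X\subset\R^4$ be the graph of $u$, with the Euclidean distance.

The part of $X$ over the $n$-th annulus lies within distance $O(a_n)$ of $(o,0)$, and it is the image of the unit square under an $O(a_n)$-Lipschitz map. It is therefore filled by a path of $2$-variation $O(a_n^2)$, going from its outer boundary to its inner boundary, with endpoints on a fixed meridian. Concatenate these paths, preceded by one that fills the remaining cap. By Lemma~\ref{lem:glue}, with $p=2$ and all $z_j=(o,0)$, we obtain a path of finite $2$-variation that fills $X$. Hence $c(X)\ge\frac12$.

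On the other hand, a path in $X$ from $(-o,0)$ to $(o,0)$ crosses all the annuli, so its $q$-variation is at least $\sum a_n^q$. An $\alpha$-H\"older homeomorphism $\Sp\to X$ would give such a path with finite $1/\alpha$-variation, which forces $\alpha\le\frac12$. We conclude that $c(X)=h(X)=\frac12$.
\end{proof}

\appendix

\section{Variation of a concatenation}\label{a:glue}

\begin{proof}[Proof of Lemma~\ref{lem:glue}]
By continuity, we only need to consider partitions that avoid the infinite ends. Assign each point of such a partition to one of the $\zeta_j$, in a weakly increasing way. The increments between points assigned to the same $\zeta_j$ contribute at most $v_j$ in total. An increment from $\zeta_j$ to $\zeta_{j'}$, with $j<j'$, contributes at most
\[
3^{p-1}\bigl(v_j+d(z_j,z_{j'})^p+v_{j'}\bigr).
\]
Each index occurs in at most two increments of this second kind. Summing, and using $1+2\cdot3^{p-1}\le3^p$, gives the inequality.
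\end{proof}

\section{H\"older curves in geodesic spaces}

We recall the standard construction of a H\"older curve by touring a tree; compare \cite{Remes,BV}.

\begin{lemma}\label{lem:tour}
A compact geodesic space of upper box dimension $Q$ is a $1/q$-H\"older curve for every $q>\max\{Q,1\}$.
\end{lemma}

\begin{proof}
Rescale so that the diameter is less than one, and let $Y_n$ be a maximal $2^{-n}$-separated set for each $n\ge0$. For $n\ge1$, join each point of $Y_n$ to a point of $Y_{n-1}$ by a geodesic of length at most $2^{1-n}$. This defines an abstract rooted tree, with a map to the space. Traverse it in depth-first order, spending time $2^{-nq}$ on each of the two passages along an edge of level $n$. The total time is finite, since $\sum|Y_n|2^{-nq}<\infty$.

Let $\Gamma_n$ be the tour that waits at the vertices of level $n$ during the time allotted to their descendants. It is $2^{1+n(q-1)}$-Lipschitz, it visits all of $Y_n$, and its uniform distance from $\Gamma_{n+1}$ is at most $2^{-n}$. The uniform limit is therefore surjective, and it maps intervals of length $2^{-nq}$ to sets of diameter at most $6\cdot2^{-n}$. Hence it is $1/q$-H\"older.
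\end{proof}

\begin{thebibliography}{99}

\bibitem{BNV} M. Badger, L. Naples, V. Vellis, \emph{H\"older curves and parameterizations in the Analyst's Traveling Salesman theorem}, Adv. Math. 349 (2019).

\bibitem{BP} M. Badger, K. Palmer, \emph{Space-filling surfaces: sharp H\"older continuous parameterizations from squares to cubes}, arXiv:2608.21246.

\bibitem{BV} M. Badger, V. Vellis, \emph{Geometry of measures in real dimensions via H\"older parameterizations}, J. Geom. Anal. 29 (2019), arXiv:1706.07846.

\bibitem{BMNS} T. Banakh, T. Martynyuk, M. Nowak, F. Strobin, \emph{A controlled Hahn--Mazurkiewicz theorem and its applications}, available on arXiv.

\bibitem{BK} M. Bonk, B. Kleiner, \emph{Quasisymmetric parametrizations of two-dimensional metric spheres}, Invent. Math. 150 (2002).

\bibitem{FV} P. Friz, N. Victoir, \emph{Multidimensional Stochastic Processes as Rough Paths}, Cambridge University Press, 2010.

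\bibitem{LWY} A. Lytchak, S. Wenger, R. Young, \emph{Dehn functions and H\"older extensions in asymptotic cones}, J. Reine Angew. Math. 763 (2020).

\bibitem{Moise} E. Moise, \emph{Geometric Topology in Dimensions 2 and 3}, Springer, 1977.

\bibitem{Nta} D. Ntalampekos, \emph{Uniformization of metric surfaces: A survey}, arXiv:2505.02697.

\bibitem{Raj} K. Rajala, \emph{Uniformization of two-dimensional metric surfaces}, Invent. Math. 207 (2017).

\bibitem{Reif} E. R. Reifenberg, \emph{Solution of the Plateau problem for $m$-dimensional surfaces of varying topological type}, Acta Math. 104 (1960).

\bibitem{Remes} M. Remes, \emph{H\"older parametrizations of self-similar sets}, Ann. Acad. Sci. Fenn. Math. Diss. 112 (1998).

\bibitem{RT} P. Rosenstiehl, R. E. Tarjan, \emph{Rectilinear planar layouts and bipolar orientations of planar graphs}, Discrete Comput. Geom. 1 (1986).

\bibitem{Sem} S. Semmes, \emph{Good metric spaces without good parameterizations}, Rev. Mat. Iberoamericana 12 (1996).

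\bibitem{TT} R. Tamassia, I. G. Tollis, \emph{A unified approach to visibility representations of planar graphs}, Discrete Comput. Geom. 1 (1986).

\bibitem{WY} S. Wenger, R. Young, \emph{Constructing H\"older maps to Carnot groups}, arXiv:1810.02700.

\end{thebibliography}

\end{document}
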